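\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Invariant envelopes of holomorphy]{Invariant envelopes of holomorphy
in the Kr\"otz--Opdam domain: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
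Let $G/K$ be an irreducible Hermitian symmetric space and let $\Xi^+$ be the
Kr\"otz--Opdam domain in its complexification. Geatti and Iannuzzi proved that
$\Xi^+$ is the envelope of holomorphy of each of its $G$-invariant subdomains,
except for those lying in the crown $\Xi$ or, in the tube case, in the domain
$S^+$. We give a short proof, based on the minimum of a strictly
plurisubharmonic function and on the maximum principle in a disc. It needs no
reduction to rank one, and it applies to all Stein, $G$-equivariant Riemann
domains over $\Xi^+$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G/K$ be an irreducible Hermitian symmetric space of the non-compact type.
The group $G$ acts holomorphically on the Stein manifold $G^\C/K^\C$, and several
Stein domains are invariant under this action. The best known is the crown $\Xi$
of D.~N.~Akhiezer and S.~G.~Gindikin (\cite{AkGi90}). A larger one, $\Xi^+$, was
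introduced by B.~Kr\"otz and E.~Opdam (\cite{KrOp08}, \cite{Kro08}). In the tube
case there is a third one, $S^+\subset\Xi^+$, of the kind investigated by
K.~H.~Neeb in \cite{Nee99}.

L.~Geatti and A.~Iannuzzi showed that $\Xi$ and $S^+$ are the only obstructions
to analytic continuation from an invariant subdomain to all of $\Xi^+$
(\cite{GeIa16}).

\begin{thmintro}
Let $D\subset\Xi^+$ be a $G$-invariant domain. Suppose that $D\not\subset\Xi$ and,
if $G/K$ is of tube type, also that $D\not\subset S^+$. Then the envelope of
holomorphy $\widehat D$ is univalent and equal to $\Xi^+$.
\end{thmintro}

\begin{corintro}
A Stein, $G$-invariant domain $D\subsetneq\Xi^+$ lies in $\Xi$, unless $G/K$ is of
tube type and $D$ lies in $S^+$.
\end{corintro}

Their proof, the only one known to us, follows a strategy from \cite{Nee98}. The
inclusion $D\to\widehat D$ is extended step by step along a slice, keeping track
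of isotropy subgroups and of the Weyl group. This takes two convexification
procedures, the rank-one univalence theorem and classification of \cite{GeIa08},
and an iteration over the coordinates of the slice in three separate cases.

The proof given here uses none of these. In Harish-Chandra coordinates $\Xi^+$ is
a product $\B\times\fp^-$, where $\B\cong G/K$ is a bounded domain. The $G$-orbits
are labelled by the singular values $t_1\ge\dots\ge t_r\ge0$ of vectors in
$\fp^-$, and $\Xi$ and $S^+$ are given by $t_1<1$ and $t_r>1$. We study the part
$F$ of $\widehat D$ lying over $\{0\}\times\fp^-$, in two steps.

First, at a minimum of a $K$-invariant, strictly plurisubharmonic exhaustion of
$F$ the $K$-orbit is totally real. This forces $t_1=\dots=t_r$ there, with common
value $0$ in the non-tube case. By connectedness and the assumption on $D$, some
$t_j$ takes the value $1$ on $F$.

Second, the $G$-orbit of a point with $t_j=1$ contains a holomorphic disc. Along
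this disc, and along nearby ones, the boundary distance of $\widehat D$ in a fixed
fibre direction grows at least like $(1-|z|^2)^{-1}$. By the maximum principle it
is infinite. Since $K$ acts irreducibly on $\fp^-$, it follows that
$F\cong\fp^-$.

The tools are classical. The bundle picture of $\Xi^+$ comes from \cite{KrOp08},
\cite{Kro08} and \cite{GeIa14}. The total reality of minimum sets goes back to
\cite{HaWe73}, and minimizing an invariant exhaustion is a standard device for
compact groups (see e.g.\ \cite{AzLo93}). For $K$-invariant Stein subdomains of
$G/K$, much more than our first step is known (\cite{BeDa91}, \cite{GeIa22}); see
also \cite{KaZa03} for the CR geometry of the $K$-orbits. The second step rests on
the Hartogs--Oka theorem on the boundary distance.

In Section 2 we state the standard facts that we use. In Section 3 we write
$\Xi^+$, $\Xi$ and $S^+$ in Harish-Chandra coordinates. The two steps are carried
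out in Section 4, and the theorem is deduced in Section 5.

\section{Preliminaries}

We take $G$ connected and contained in its simply connected complexification
$G^\C$, and set $x_0:=eK^\C$. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition,
$\theta$ the Cartan involution, and $Z_0$ the central element of $\fk$ inducing
the complex structure. The $(\pm i)$-eigenspaces $\fp^\pm$ of $\ad Z_0$ are abelian
subalgebras of $\fg^\C$ and irreducible $K$-modules. Set $P^-:=\exp\fp^-$. A bar
denotes conjugation with respect to $\fg$.

Let $\fa\subset\fp$ be maximal abelian, of dimension $r$. Choose root vectors
$E_1,\dots,E_r\in\fg$ for the long positive restricted roots, such that
$A_j:=[\theta E_j,E_j]$ satisfies $[A_j,E_j]=2E_j$ and
$[Z_0,E_j-\theta E_j]=A_j$. Define
\[
X_j:=\tfrac12\big(A_j+i(E_j-\theta E_j)\big)\in\fp^+,\qquad
Y_j:=\overline{X_j}\in\fp^-,\qquad H_j:=[X_j,Y_j]\in i\fk .
\]
These $\mathfrak{sl}(2)$-triples integrate to commuting homomorphisms
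$\phi_j\colon SL(2,\C)\to G^\C$, under which $X_j,Y_j,H_j,E_j$ correspond to
\[
\mat0100,\qquad \mat0010,\qquad \mat100{-1},\qquad \frac i2\mat1{-1}1{-1}.
\]
Each $\phi_j$ sends $SU(1,1)$ into $G$ and the diagonal matrices into $K^\C$.

We use four classical facts. For the first three see \cite{Hel78}, Ch.~VIII,
\cite{Moo64} and \cite{Wol72}; for the last one see \cite{JaPf00}, Sect.~2.2.

\medskip\noindent
{\bf (A) The Harish-Chandra embedding.}
The map $(w,v)\mapsto\exp w\exp v\cdot x_0$ is an open holomorphic embedding of
$\fp^+\times\fp^-$ into $G^\C/K^\C$. We treat it as an inclusion. One has
$GK^\C P^-=\exp(\B)K^\C P^-$ for a bounded convex domain $\B\subset\fp^+$. The
induced $G$-action on $\B$ is transitive, and the isotropy subgroup of $0$ is $K$.

\medskip\noindent
{\bf (B) Singular values.}
Every $v\in\fp^-$ is $K$-conjugate to a unique vector $\sum t_j(v)Y_j$ with
$t_1(v)\ge\dots\ge t_r(v)\ge0$. The functions $t_j$ are continuous. For
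$v=\sum c_jY_j$ their values are the numbers $|c_j|$, in decreasing order.
(This is the polar decomposition $\fp=\Ad_K\fa$, carried over by the projection
$\fp\to\fp^-$, which sends $A_j$ to $Y_j$.)

\medskip\noindent
{\bf (C) Restricted roots.}
Let $\epsilon_1,\dots,\epsilon_r$ be the basis dual to $H_1,\dots,H_r$. Denote by
$\fk_\mu\subset\fk^\C$ and $\fp^-_\mu\subset\fp^-$ the joint eigenspaces of weight
$\mu$ of the operators $\ad H_j$. The weights of $\fp^-$ are the
$-\epsilon_j-\epsilon_l$, for $j\le l$, together with the $-\epsilon_j$ in the
non-tube case. For $j\ne l$ one has
\[
\dim\fk_{\epsilon_j-\epsilon_l}=\dim\fk_{\epsilon_l-\epsilon_j}
=\dim\fp^-_{-\epsilon_j-\epsilon_l}>0 .
\]
In the non-tube case $\fk_{-\epsilon_j}\ne0$ for every $j$.

\medskip\noindent
{\bf (D) The boundary distance.}
Let $q\colon M\to\C^N$ be a Stein Riemann domain and let $\xi\in\C^N$. For
$m\in M$, let $\delta_\xi(m)\in(0,\infty]$ be the supremum of those $R$ for which
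the disc $\zeta\mapsto q(m)+\zeta\xi$, $|\zeta|<R$, lifts to a disc in $M$ centred
at $m$. Then $-\log\delta_\xi$ is plurisubharmonic. Here and below, the constant
$-\infty$ counts as plurisubharmonic.

\section{Coordinates on $\Xi^+$}

As in \cite{GeIa16}, we take the three domains in their unipotent parametrization
(\cite{KrOp08}, Sect.~8, and \cite{GeIa14}). Namely, the set
\[
G\cdot\Big\{\exp\Big(i\sum s_jE_j\Big)\cdot x_0\ :\ s_1,\dots,s_r\in I\Big\}
\]
is $\Xi^+$ for $I=(-1,\infty)$, it is $\Xi$ for $I=[0,1)$ and, in the tube case, it
is $S^+$ for $I=(1,\infty)$.

\begin{lemma}\label{COORD}
One has $\Xi^+=\B\times\fp^-$. The projection $\pi\colon\Xi^+\to\B$ is
$G$-equivariant, and $k\cdot(0,v)=(0,\Ad_kv)$ for $k\in K$. Moreover
\[
\Xi=G\cdot\{(0,v):t_1(v)<1\}\quad\text{and, in the tube case,}\quad
S^+=G\cdot\{(0,v):t_r(v)>1\}.
\]
\end{lemma}

\begin{proof}
The formula for the $K$-action is clear. For $s>-1$, the element $\exp(isE_j)$ is
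the image under $\phi_j$ of
\[
\mat{1-\frac s2}{\frac s2}{-\frac s2}{1+\frac s2}
=\frac1{2\sqrt{1+s}}\mat{2+s}ss{2+s}\mat10{-s}1
\mat{\frac1{\sqrt{1+s}}}00{\sqrt{1+s}}.
\]
The first factor, including the scalar, lies in $SU(1,1)$ and the last one is
diagonal. Since the $\phi_j$ commute, $\exp(i\sum s_jE_j)\cdot x_0$ lies on the
$G$-orbit of $(0,-\sum s_jY_j)$. By (B), this gives the formulas for $\Xi$ and
$S^+$, as well as $\Xi^+=GP^-\cdot x_0$. As $K^\C$ normalizes $P^-$, the latter set
equals $\B\times\fp^-$ by (A). Finally, $\pi$ is a restriction of the equivariant
map $G^\C/K^\C\to G^\C/K^\C P^-$.
\end{proof}

We also need the action of $\phi_j(SU(1,1))$ in these coordinates. For
$z,d\in\C$ with $|z|<1$ and $|d|^2=(1-|z|^2)^{-1}$, consider the matrix
\[
g(z,d):=\mat{\bar d}{zd}{\bar z\bar d}d
=\mat1z01\mat10{\bar z|d|^2}1\mat{d^{-1}}00d\ \in SU(1,1).
\]
Let $L_d$ denote the adjoint action of $\phi_j(\operatorname{diag}(d^{-1},d))$ on
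$\fp^-$. The factorization shows that
\begin{equation}\label{ACTION}
\phi_j(g(z,d))\cdot(0,v)=\big(zX_j,\ \bar z|d|^2Y_j+L_dv\big),\qquad v\in\fp^- .
\end{equation}
One has $L_dY_j=d^2Y_j$, and $L_dY_l=Y_l$ for $l\ne j$. By (C), the operator $L_d$
acts on each eigenspace of $\ad H_j$ as $1$, $d$ or $d^2$. Since $iH_j\in\fk$,
these eigenspaces are orthogonal for any $K$-invariant Hermitian norm on $\fp^-$.
As $|d|\ge1$, it follows that
\begin{equation}\label{CONTRACT}
\|L_d^{-1}v\|\le\|v\|,\qquad v\in\fp^- .
\end{equation}

\section{Stein Riemann domains over $\Xi^+$}

Throughout this section $q\colon M\to\Xi^+$ is a \emph{Stein, $G$-equivariant
Riemann domain}. This means that $M$ is a connected Stein manifold with a
continuous $G$-action by biholomorphisms, and that $q$ is an equivariant local
biholomorphism. Set
\[
F:=q^{-1}(\{0\}\times\fp^-),\qquad q(y)=:(0,p(y))\quad\text{for }y\in F .
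\]
Then $F$ is a closed, $K$-invariant, complex submanifold of $M$, and so it is
Stein. The map $p\colon F\to\fp^-$ is a $K$-equivariant local biholomorphism. In
particular $K$ acts smoothly on $F$.

Every $w\in\B$ equals $c(w)\cdot0$ for a unique $c(w)\in\exp\fp$, which depends
continuously on $w$. The map $m\mapsto c(\pi(q(m)))^{-1}\cdot m$ is a retraction of
$M$ onto $F$. Hence $M=G\cdot F$, and \emph{$F$ is connected}.

\medskip\noindent
{\bf A totally real orbit.}
The first step involves only the compact group $K$.

\begin{prop}\label{MINIMUM}
The set $p(F)$ contains a vector $v$ with $t_1(v)=\dots=t_r(v)$. In the non-tube
case it contains $0$.
\end{prop}

\begin{proof}
By averaging over $K$, we obtain a smooth, $K$-invariant, strictly
plurisubharmonic exhaustion function on $F$. Let $y$ be a minimum point and let
$Q$ be the real Hessian at $y$, viewed as a quadratic form. Then $Q$ vanishes on
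$T_y(K\cdot y)$, whereas $Q(\xi)+Q(i\xi)>0$ for every non-zero $\xi\in T_yF$. So
$T_y(K\cdot y)$ contains no complex line. For $v:=p(y)$ this says that
\[
[\fk,v]\cap i[\fk,v]=0 .
\]
After moving $y$ by an element of $K$, we have $v=\sum t_jY_j$ with $t_j=t_j(v)$.

Suppose that $Z=Z'+iZ''$, with $Z',Z''\in\fk$, commutes with $v$. Then
$[Z',v]=-i[Z'',v]$, so both sides vanish. Being real, $Z'$ and $Z''$ commute with
$\bar v$ as well. Thus
\begin{equation}\label{CENTR}
\text{every $Z\in\fk^\C$ commuting with $v$ commutes with }
H:=[\bar v,v]=\sum t_j^2H_j .
\end{equation}

Now we apply (C), noting that $Y_n$ has weight $-2\epsilon_n$. For $j\ne l$, the
only weight of $\fp^-$ of the form $\pm(\epsilon_j-\epsilon_l)-2\epsilon_n$ is
$-\epsilon_j-\epsilon_l$. Hence $\ad v$ restricts to a map
\[
\fk_{\epsilon_j-\epsilon_l}\oplus\fk_{\epsilon_l-\epsilon_j}
\longrightarrow\fp^-_{-\epsilon_j-\epsilon_l},
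\]
which has a non-zero kernel by dimension. On the two summands $\ad H$ acts as
$\pm(t_j^2-t_l^2)$. So \eqref{CENTR} gives $t_j=t_l$.

In the non-tube case $\ad v$ annihilates $\fk_{-\epsilon_j}\neq0$, because no
$-\epsilon_j-2\epsilon_n$ is a weight of $\fp^-$. On this space $\ad H$ acts as
$-t_j^2$. So \eqref{CENTR} gives $t_j=0$.
\end{proof}

\noindent
{\bf A family of discs.}
By Lemma \ref{COORD}, the manifold $M$ is a Riemann domain over the vector space
$\fp^+\times\fp^-$, so that (D) applies. For $\xi\in\fp^-$ we write $\delta_\xi$
for $\delta_{(0,\xi)}$.

\begin{prop}\label{DISCS}
If $t_j(p(y))=1$ for some $y\in F$ and some $j$, then $q\colon M\to\Xi^+$ is
biholomorphic.
\end{prop}

\begin{proof}
We may assume that $v:=p(y)=\sum t_lY_l$, with $t_j=1$. Write $X:=X_j$ and
$Y:=Y_j$, and fix a $K$-invariant Hermitian norm on $\fp^-$ with $\|Y\|=1$. For
$|z|<1$ set
\[
d=d(z):=\frac{|1-z|}{(1-z)\sqrt{1-|z|^2}},\qquad g_z:=\phi_j\big(g(z,d)\big)\in G .
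\]
Then $g_z$ depends continuously on $z$, one has $g_0=e$, and
\[
\bar z|d|^2+d^2=\frac1{1-|z|^2}\Big(\bar z+\frac{1-\bar z}{1-z}\Big)=\frac1{1-z}.
\]
Since $t_j=1$, we have $L_dv=v+(d^2-1)Y$. Therefore \eqref{ACTION} becomes
\begin{equation}\label{LEAF}
g_z\cdot(0,v+u)=\Big(zX,\ v+\frac z{1-z}\,Y+L_du\Big),\qquad u\in\fp^- .
\end{equation}

Choose $\eta>0$ and a local inverse $\sigma\colon\{\|u\|<2\eta\}\to F$ of $p$,
normalized by $p(\sigma(u))=v+u$. Fix $u$ with $\|u\|<\eta$ and define
\[
\Phi(z,\zeta):=g_z\cdot\sigma\big(L_d^{-1}(u+\zeta Y)\big),\qquad
\text{for }\ |z|<1,\quad|\zeta|<\frac\eta{1-|z|^2}.
\]
This makes sense, since \eqref{CONTRACT} gives
$\|L_d^{-1}(u+\zeta Y)\|\le\|u\|+|\zeta|(1-|z|^2)<2\eta$. The map $\Phi$ is
continuous and, by \eqref{LEAF},
\[
q(\Phi(z,\zeta))=\Big(zX,\ v+u+\frac z{1-z}\,Y+\zeta Y\Big).
\]
As $q$ is a local biholomorphism, $\Phi$ is holomorphic. Moreover
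$\Phi(z,\cdot)$ lifts a disc of radius $\eta/(1-|z|^2)$ in the direction $Y$. Hence
\[
-\log\delta_Y(\Phi(z,0))\le\log\frac{1-|z|^2}\eta .
\]
The left-hand side is subharmonic in $z$ by (D), and the right-hand side tends to
$-\infty$ as $|z|\to1$. By the maximum principle, $\delta_Y$ is infinite at
$\Phi(0,0)=\sigma(u)$.

The points $\sigma(u)$, for $\|u\|<\eta$, fill an open subset of the connected
manifold $F$. So the plurisubharmonic function $-\log\delta_Y$ equals $-\infty$ on
all of $F$. By $K$-equivariance, $\delta_\xi\equiv\infty$ on $F$ for every
$\xi\in\Ad_KY$. Since $\fp^-$ is irreducible, $\Ad_KY$ contains a basis
$\xi_1,\dots,\xi_n$ of $\fp^-$.

Thus the constant vector fields $\xi_1,\dots,\xi_n$ lift to complete holomorphic
vector fields on $F$. If $\tau^1,\dots,\tau^n$ are their flows, then
\[
v+\textstyle\sum_l\zeta_l\xi_l\ \longmapsto\
\tau^1_{\zeta_1}\circ\dots\circ\tau^n_{\zeta_n}(y),\qquad\zeta_l\in\C,
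\]
is a continuous section of $p$ defined on all of $\fp^-$. Its image is open and
closed in $F$, so $p$ is bijective. In other words, $q$ is bijective over the fibre
$\pi^{-1}(0)$. Since $G$ is transitive on $\B$, the same holds over every fibre of
$\pi$. Hence $q$ is biholomorphic.
\end{proof}

\section{The main theorem}

Combining the two propositions gives a statement about arbitrary Stein,
equivariant Riemann domains.

\begin{theorem}\label{RIEMANN}
Let $q\colon M\to\Xi^+$ be a Stein, $G$-equivariant Riemann domain which is not
biholomorphic. Then either $q(M)\subset\Xi$, or $G/K$ is of tube type and
$q(M)\subset S^+$.
\end{theorem}

\begin{proof}
By Proposition \ref{DISCS}, the continuous functions
$t_1\circ p,\dots,t_r\circ p$ omit the value $1$ on the connected manifold $F$. By
Proposition \ref{MINIMUM}, they all agree at some point, where they vanish in the
non-tube case. So either they are all $<1$ on $F$, or $G/K$ is of tube type and
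they are all $>1$ on $F$. Since $M=G\cdot F$, the statement follows from Lemma
\ref{COORD}.
\end{proof}

\begin{proof}[Proof of the Theorem in the introduction]
The domain $\Xi^+=\B\times\fp^-$ is convex, hence Stein. So the envelope of
holomorphy of $D$ is a connected Stein Riemann domain $q\colon\widehat D\to\Xi^+$,
which contains $D$ and satisfies $q|_D=\mathrm{Id}$. Every automorphism of $D$
extends uniquely to $\widehat D$ (see \cite{Ros63}). Thus $G$ acts on $\widehat D$,
and $q$ is equivariant by the identity principle.

This action is continuous. Indeed, the restriction
$\mathcal O(\widehat D)\to\mathcal O(D)$ is an isomorphism of Fr\'echet spaces by
the open mapping theorem. Hence $g\mapsto f\circ g$ is a continuous map
$G\to\mathcal O(\widehat D)$ for every $f\in\mathcal O(\widehat D)$. It suffices to
apply this to the components of a closed embedding $\widehat D\to\C^N$.

Since $q(\widehat D)$ contains $D$, it lies neither in $\Xi$ nor, in the tube case,
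in $S^+$. By Theorem \ref{RIEMANN}, the map $q\colon\widehat D\to\Xi^+$ is
biholomorphic.
\end{proof}

The Corollary is the special case of Theorem \ref{RIEMANN} in which $q$ is an
inclusion.

\begin{remark}
In the last section of \cite{GeIa16} it is pointed out that, in the tube case,
$S^+$ has non-trivial, equivariant Stein coverings. These fall under the second
alternative of Theorem \ref{RIEMANN}.
\end{remark}

\begin{thebibliography}{HaWe73}
\frenchspacing

\bibitem[AkGi90]{AkGi90} {\sc Akhiezer D. N., Gindikin S. G.}
{\it On Stein extensions of real symmetric spaces.}
Math. Ann. {\bf 286} (1990) 1--12.

\bibitem[AzLo93]{AzLo93} {\sc Azad H., Loeb J.-J.}
{\it Plurisubharmonic functions and the Kempf--Ness theorem.}
Bull. London Math. Soc. {\bf 25} (1993) 162--168.

\bibitem[BeDa91]{BeDa91} {\sc Bedford E., Dadok J.}
{\it Generalized Reinhardt domains.}
J. Geom. Anal. {\bf 1} (1991) 1--17.

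\bibitem[GeIa08]{GeIa08} {\sc Geatti L., Iannuzzi A.}
{\it Univalence of equivariant Riemann domains over the complexifications of
rank-one Riemannian symmetric spaces.}
Pacific J. Math. {\bf 238} (2008) 275--330.

\bibitem[GeIa14]{GeIa14} {\sc Geatti L., Iannuzzi A.}
{\it Orbit structure of a distinguished Stein invariant domain in the
complexification of a Hermitian symmetric space.}
Math. Z. {\bf 278} (2014) 769--793.

\bibitem[GeIa16]{GeIa16} {\sc Geatti L., Iannuzzi A.}
{\it Invariant envelopes of holomorphy in the complexification of a Hermitian
symmetric space.}
Ann. Inst. Fourier {\bf 66} (2016) 143--174. We refer to the version
arXiv:1310.7339.

\bibitem[GeIa22]{GeIa22} {\sc Geatti L., Iannuzzi A.}
{\it Invariant plurisubharmonic functions on non-compact Hermitian symmetric
spaces.}
Math. Z. {\bf 300} (2022) 57--80.

\bibitem[HaWe73]{HaWe73} {\sc Harvey F. R., Wells R. O.}
{\it Zero sets of non-negative strictly plurisubharmonic functions.}
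Math. Ann. {\bf 201} (1973) 165--170.

\bibitem[Hel78]{Hel78} {\sc Helgason S.}
{\it Differential geometry, Lie groups, and symmetric spaces.}
Academic Press, New York, 1978.

\bibitem[JaPf00]{JaPf00} {\sc Jarnicki M., Pflug P.}
{\it Extension of holomorphic functions.}
De Gruyter, Berlin, 2000.

\bibitem[KaZa03]{KaZa03} {\sc Kaup W., Zaitsev D.}
{\it On the CR-structure of compact group orbits associated with bounded
symmetric domains.}
Invent. Math. {\bf 153} (2003) 45--104.

\bibitem[Kro08]{Kro08} {\sc Kr\"otz B.}
{\it Domains of holomorphy for irreducible unitary representations of simple Lie
groups.}
Invent. Math. {\bf 172} (2008) 277--288.

\bibitem[KrOp08]{KrOp08} {\sc Kr\"otz B., Opdam E.}
{\it Analysis on the crown domain.}
Geom. Funct. Anal. {\bf 18} (2008) 1326--1421.

\bibitem[Moo64]{Moo64} {\sc Moore C. C.}
{\it Compactifications of symmetric spaces II. The Cartan domains.}
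Amer. J. Math. {\bf 86} (1964) 358--378.

\bibitem[Nee98]{Nee98} {\sc Neeb K. H.}
{\it On the complex and convex geometry of Ol'shanskii semigroups.}
Ann. Inst. Fourier {\bf 48} (1998) 149--203.

\bibitem[Nee99]{Nee99} {\sc Neeb K. H.}
{\it On the complex geometry of invariant domains in complexified symmetric
spaces.}
Ann. Inst. Fourier {\bf 49} (1999) 177--225.

\bibitem[Ros63]{Ros63} {\sc Rossi H.}
{\it On envelopes of holomorphy.}
Comm. Pure Appl. Math. {\bf 16} (1963) 9--17.

\bibitem[Wol72]{Wol72} {\sc Wolf J. A.}
{\it Fine structure of Hermitian symmetric spaces.}
In: Symmetric spaces, Pure and Applied Mathematics {\bf 8}, Dekker, New York,
1972, 271--357.

\end{thebibliography}
\end{document}
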